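\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Embedding dimensions of geometric generic fibers]
      {On Schr\"oer's bound for embedding dimensions of geometric generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14A15, 14D06, 14G17, 12F15}

\begin{abstract}
Schr\"oer proved that the geometric generic embedding dimension of a proper normal
scheme is less than the degree of imperfection of its field of constants, if this
field is imperfect. We obtain his theorem in a few lines by counting generators.
The same count gives his bound for geometric generic fibers of fibrations.
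\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note gives an elementary proof of a theorem that limits how nonreduced a normal
scheme can become under ground field extension in characteristic $p>0$.

By a classical result of MacLane (\cite{MacLane 1939}, Theorem 2), a fibration of a
normal variety over a curve, with perfect ground field, has geometrically reduced
generic fiber. This fails over bases of higher dimension. Schr\"oer found the statement
that survives (\cite{Schroeer 2010}, Introduction and Corollary 2.4):

\begin{maintheorem}
Suppose $Y$ and $B$ are integral normal schemes of finite type over a perfect field,
$\dim(B)>0$, and $f:Y\ra B$ is proper with $f_*(\O_Y)=\O_B$. Then the geometric generic
fiber has embedding dimension less than $\dim(B)$ at its generic point.
\end{maintheorem}

He derives it from a theorem over an arbitrary field $K$ of characteristic $p$.
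The \emph{degree of imperfection} of $K$ is the number $0\leq n\leq\infty$ with
$[K:K^p]=p^n$. For an integral $K$-scheme of finite type with function field $F$, the
\emph{geometric generic embedding dimension} is the least number of generators for the
maximal ideal of the local ring $F\otimes_KK^{1/p}$. The main result of
\cite{Schroeer 2010}, Theorem 2.3 there, reads:

\begin{maintheorem}
If a proper normal $K$-scheme $X$ with $H^0(X,\O_X)=K$ is not geometrically reduced,
then its geometric generic embedding dimension is less than the degree of
imperfection $n$ of $K$.
\end{maintheorem}

The original proof chooses a maximal subfield $K'\subset K^{1/p}$ over which $X$ stays
integral, normalizes $X\otimes_KK'$, shows that the global functions on the
normalization form the field $K^{1/p}$, and then computes with
$K^{1/p}\otimes_{K'}K^{1/p}$. The passage from $K^{1/p}$ to larger fields
(\cite{Schroeer 2010}, Proposition 2.1) rests on Kraft's structure theorem for finitely
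generated field extensions \cite{Kraft 1970}.

Our point is that \emph{counting generators} makes all these steps unnecessary.
The $F$-algebra $F\otimes_KK^{1/p}$ has $n$ generators. Adjoin them one at a time.
Each adds at most one generator to the maximal ideal, and the first adds none, because
adjoining it yields a field. This is the entire proof, and we write it out in
Section \ref{counting}. It uses nothing beyond polynomials in one variable over a field.
In Section \ref{fibers} the same count is applied to arbitrary algebraic extensions of
$K$, which gives the theorem on fibrations. In particular, we need no formula for the
embedding dimension, be it in terms of Kraft's theory or of K\"ahler differentials.

The ingredients are classical, and only their use for this purpose is claimed to be new.
Proposition \ref{simple extension} is a standard fact of field theory; its case of purely
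inseparable extensions of degree $p$ is the basis of Schr\"oer's argument
(\cite{Schroeer 2010}, Lemma 1.3). Proposition \ref{generators} is the familiar bound for
maximal ideals in polynomial rings (\cite{Matsumura 1986}, Theorem 5.1).
Lemma \ref{becker maclane} is due to Becker and MacLane \cite{Becker; MacLane 1940}.
We include proofs for all three.

Two later arguments come close to ours. Fanelli and Schr\"oer use the result of Becker
and MacLane to bound an embedding dimension by means of a single generator, for
$n\leq 1$ and without normality (\cite{Fanelli; Schroeer 2020}, Theorem 1.4); their proof
takes the theorem above as an input. Maddock \cite{Maddock 2014} estimates the growth of
embedding dimension under purely inseparable base change, in a way that resembles the
induction step in Proposition \ref{generators}. He obtains a non-strict bound at all
points of the geometric generic fiber, relying on \cite{Schroeer 2010}, Proposition 2.1.
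The theorem is also quoted by Tanaka (\cite{Tanaka 2021}, Section 8), who relates it to
other invariants.

\section{Counting generators}
\label{counting}

Let $K$ be a field of characteristic $p>0$ with degree of imperfection $n$, and let $X$
be a proper normal $K$-scheme with $H^0(X,\O_X)=K$. Being connected and normal, $X$ is
integral. We write $F$ for its function field.

For every field extension $K\subset K'$, the ring $F\otimes_KK'$ is a localization of a
finitely generated $K'$-algebra, hence noetherian. For $K'=K^{1/p}$ it is local: the
$p$-th power of any element lies in $F$, so the element is invertible or nilpotent.

\begin{proposition}
\label{simple extension}
For every simple algebraic extension $K\subset K(a)$, the ring $F\otimes_KK(a)$ is a field.
\end{proposition}

\begin{proof}
An element of $F$ that is algebraic over $K$ is integral over each local ring
$\O_{X,x}$. By normality it lies in $\bigcap_x\O_{X,x}=H^0(X,\O_X)=K$.
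Now let $P\in K[T]$ be the minimal polynomial of $a$. The coefficients of a monic factor
of $P$ in $F[T]$ are polynomials in the roots of $P$. They are thus algebraic over $K$,
and lie in $K$. So $P$ stays irreducible over $F$, and $F\otimes_KK(a)=F[T]/(P)$ is a field.
\end{proof}

\begin{proposition}
\label{generators}
Let $R=L[a_1,\ldots,a_m]$ be a finite algebra over a field $L$. Then each prime ideal
$\maxid\subset R$ can be generated by $m$ elements.
\end{proposition}

\begin{proof}
This is clear for $m=0$. For $m\geq 1$, put $R_0=L[a_1,\ldots,a_{m-1}]$ and
$\maxid_0=\maxid\cap R_0$. By induction, $\maxid_0$ is generated by $m-1$ elements.
The domain $R_0/\maxid_0$ is finite over $L$, hence a field. So $R/\maxid_0R$ is a
quotient of the principal ideal domain $(R_0/\maxid_0)[T]$, and $\maxid$ is generated by
$\maxid_0$ and one further element.
\end{proof}

This already gives Schr\"oer's theorem:

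\begin{theorem}
\label{main}
If $X$ is not geometrically reduced, or more generally if $K$ is imperfect, then the
geometric generic embedding dimension of $X$ is less than $n$.
\end{theorem}

\begin{proof}
Reduced schemes over perfect fields are geometrically reduced, so $n\geq 1$ in either
case. Since $R=F\otimes_KK^{1/p}$ is noetherian, we may assume $n<\infty$.
Taking $p$-th roots of a $p$-basis of $K$, we write $K^{1/p}=K(a_1,\ldots,a_n)$.
The subring $L=F\otimes_KK(a_1)$ of $R$ is a field by Proposition \ref{simple extension},
and
$$
R=L[1\otimes a_2,\ldots,1\otimes a_n].
$$
By Proposition \ref{generators}, the maximal ideal of $R$ is generated by $n-1$ elements.
\end{proof}

\section{Geometric generic fibers}
\label{fibers}

Let $K$, $n$, $X$ and $F$ be as above. Geometric fibers live over an algebraic closure
$\bar{K}$ rather than over $K^{1/p}$. There is no need to compare the embedding
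dimensions over these two fields, because the count applies to any algebraic extension.

\begin{theorem}
\label{algebraic extension}
Suppose $K$ is imperfect, and let $K\subset K'$ be an algebraic extension. Then the local
ring of $X\otimes_KK'$ at any generic point has embedding dimension less than $n$.
\end{theorem}

\begin{proof}
The projection $X\otimes_KK'\ra X$ is flat, so it sends generic points to the generic
point of $X$. The local ring in question is therefore the localization of the noetherian
ring $R=F\otimes_KK'$ at some prime ideal $\maxid$. As before we may assume $n<\infty$.

Choose finitely many generators for $\maxid$. They lie in $R_0=F\otimes_KE$ for some
subfield $E\subset K'$ that is finite over $K$, so $\maxid=(\maxid\cap R_0)R$.
By Lemma \ref{becker maclane} below, $E=K(a_1,\ldots,a_n)$ for suitable $a_i$.
Thus $R_0$ is a finite algebra with $n-1$ generators over $F\otimes_KK(a_1)$, which is a
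field by Proposition \ref{simple extension}. By Proposition \ref{generators}, the prime
ideal $\maxid\cap R_0$ is generated by $n-1$ elements, and these also generate $\maxid$.
\end{proof}

To apply this to fibrations, note that a finite extension $K\subset E$ does not change
the degree of imperfection. Indeed, $[E:E^p][E^p:K^p]=[E:K][K:K^p]$, and Frobenius gives
$[E^p:K^p]=[E:K]$, whence
\begin{equation}
\label{invariance}
[E:E^p]=[K:K^p].
\end{equation}

\begin{corollary}
\label{fibration}
Suppose $Y$ and $B$ are integral normal schemes of finite type over a perfect field $k$
of characteristic $p$, with $\dim(B)>0$, and $f:Y\ra B$ is proper with $f_*(\O_Y)=\O_B$.
Let $Y_\eta$ be the generic fiber, and $Y_{\bar{\eta}}$ its base change to an algebraic
closure of $\kappa(\eta)$. Then the geometric generic embedding dimension of $Y_\eta$ is
less than $\dim(B)$, and so is the embedding dimension of $Y_{\bar{\eta}}$ at any generic
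point.
\end{corollary}

\begin{proof}
Put $d=\dim(B)$. The field $K=\kappa(\eta)$ is finite over a rational function field
$k(t_1,\ldots,t_d)$. As $k$ is perfect, the $p$-th powers in the latter form the subfield
$k(t_1^p,\ldots,t_d^p)$, over which it has degree $p^d$. By (\ref{invariance}), the degree
of imperfection of $K$ is $d\geq 1$. The $K$-scheme $X=Y_\eta$ is proper. It is normal
because its local rings are local rings of $Y$, and $H^0(X,\O_X)=(f_*\O_Y)_\eta=K$.
Now apply Theorem \ref{algebraic extension} with $K'=K^{1/p}$ and with $K'=\bar{K}$.
\end{proof}

It remains to supply the result of Becker and MacLane \cite{Becker; MacLane 1940} that
entered the proof of Theorem \ref{algebraic extension}. We use the Primitive Element
Theorem in the following form: a finite extension is simple if it has a system of
generators of which all but at most one are separable (\cite{Milne 2022}, Theorem 5.1).

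\begin{lemma}
\label{becker maclane}
If $1\leq n<\infty$, then every finite extension $K\subset E$ can be generated by $n$
elements.
\end{lemma}

\begin{proof}
By (\ref{invariance}) we have $[E:E^p]=p^n$, so $E=E^p(c_1,\ldots,c_n)$ for some
$c_i\in E$. Taking $p$-th powers and substituting repeatedly, we get
$E=E^{p^r}(c_1,\ldots,c_n)$ for all $r\geq 1$. For large $r$, the field $E^{p^r}$ is
contained in the separable closure $S$ of $K$ in $E$. Hence $E=S(c_1,\ldots,c_n)$.
The Primitive Element Theorem gives $S(c_1)=K(a)$ for some $a$, and therefore
$E=K(a,c_2,\ldots,c_n)$.
\end{proof}

\end{document}
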